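\documentclass[leqno, letterpaper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\prob}[1]{\mathbb P\left(#1\right)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}\Large\bf
Sharp thresholds for nucleation and growth in all dimensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the Dehghanpour--Schonmann model, an empty site of $\bZ^d$ becomes occupied at rate $1/n$, $k/n$, or $1$, according to whether it has zero, one, or at least two occupied neighbors. For $d\ge3$, the occupation time $T$ of the origin was known up to a factor $n^{o(1)}$. We determine it up to a factor $1+o(1)$ for all $1\le k\ll n$, apart from two crossover windows, in which we find its order. One of the three resulting regimes is driven by rare droplets that grow explosively and has no planar counterpart. For $d=2$, we obtain the sharp threshold in the regime where Bollob\'as, Griffiths, Morris, Rolla and Smith found only the order of $T$. The lower bounds follow occupation along paths that move freely within a hyperplane, but need a rare event to advance to the next one.
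\end{abstract}

\section{Introduction}\label{sec-intro}

Two kinds of nucleation occur when a crystal forms. Droplets first appear in the bulk. Each droplet then advances by nucleation on its faces, where one attached particle starts a layer that spreads far before it is covered by the next. The second kind takes place on sets of lower dimension. Blanquicett, Gravner, Sivakoff and Wilson \cite{BGSW} studied deterministic rules governed by such lower-dimensional nucleation. To detect or exclude logarithmic corrections to power laws, they traced occupation backward along {\it transmissive paths\/}, which run freely along lines but need a rare site for each turn or lateral move. In this paper we use that idea to find the exact asymptotics of the relaxation time in a standard stochastic model of nucleation and growth.

The model has parameters $d\ge2$ and $1\le k\le n$. At time $0$ all sites of $\bZ^d$ are empty. An empty site becomes {\it occupied\/} at rate
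$$
1/n,\qquad \e:=k/n,\qquad\text{or}\qquad 1,
$$
if it has, respectively, no, exactly one, or at least two occupied nearest neighbors. Occupied sites stay occupied. Let $T$ be the occupation time of the origin. We fix $d$, let $k=k(n)\ll n$, and send $n\to\infty$.

Kesten and Schonmann \cite{KS} showed that a single droplet, growing without nucleation in the bulk, has a terminal speed of order $\e^{1/d}$ and a nearly cubic shape. Dehghanpour and Schonmann \cite{DS1} introduced the full model in connection with metastability of the Ising model \cite{DS2}. For $k$ a power of $n$, they proved that
$$
T=\max\{n/k,\ (n^2/k)^{1/(d+1)}\}\cdot n^{o(1)}.
$$
Cerf and Manzo \cite{CM} found the corresponding exponent for models with more than three rates. When $k=1$, the dynamics are close to two-neighbor bootstrap percolation \cite{AL}, whose sharp threshold is due to Holroyd \cite{Hol} for $d=2$, and to \cite{BBM,BBDM} for general $d$.

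We write $T\sim t$ if $T/t\to1$ in probability, and $T\asymp t$ if both $T/t$ and $t/T$ are tight. The most precise previous result is that of Bollob\'as, Griffiths, Morris, Rolla and Smith \cite{BGMRS}. For $d=2$, they proved that
\begin{itemize}
\item $T\sim \pi^2n/(18\log n)$ if $k\ll\log n$;
\item $T\sim (n/4k)\log(k/\log n)$ if $\log n\ll k\ll\sqrt n\log^2n$; and
\item $T\asymp (n^2/(k\log(n/k)))^{1/3}$ if $\sqrt n\log^2n\ll k\ll n$.
\end{itemize}
They did not obtain a sharp threshold in the last regime, and they list higher dimensions among their open problems. We settle both questions for this model.

Our first result says that small $k$ has no effect. Let
$$
g^*(z)=-\log\frac{u+\sqrt{u(4-3u)}}2,\ \text{ with } u=1-e^{-z},\qquad\text{and}\qquad \lambda_d^*=\int_0^\infty g^*(z^{d-1})\,dz.
$$
This is the threshold constant of two-neighbor bootstrap percolation.

\begin{theorem}\label{thm-small}
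Assume $d\ge3$ and $1\le k\ll\log n$. Then
$$
T\sim n\left(\frac{\lambda_d^*}{\log n}\right)^{d-1}.
$$
\end{theorem}

The next regime differs from the planar one. When $d\ge3$, the waiting times for successive layers of a droplet are summable. Consequently, a few nuclei become very large at a time when a typical nucleus is still a single site. Put
\begin{equation}\label{eq-N}
v=\max\{\e^{1/d},\,k^{-1/(d-1)}\},\qquad N=\frac1k\Big(\frac v\e\Big)^d(\log n)^{d-1}.
\end{equation}
Roughly, $v$ is the speed of a large droplet, which may start new layers either by itself or from the nuclei it meets, and $N$ is the number of nuclei among which one has to grow early.

\begin{theorem}\label{thm-mid}
Assume $d\ge3$ and $\log n\ll k\ll(n\log n)^{(d-1)/d}$. Then
$$
T\sim\frac{\kappa_d\, n}{k(\log N)^{d-2}},\qquad\text{where}\qquad
\kappa_d=\frac{(d(d-2))^{d-2}}2\left(\frac{\pi}{(d-1)\sin\frac{\pi}{d-1}}\right)^{d-1}.
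$$
\end{theorem}

For larger $k$ we need two more constants. For $z>0$, let $g=g(z)$ be the unique positive solution of the first equation below, and define $\lambda_d$ by the second:
\begin{equation}\label{eq-g}
g\int_0^1e^{zu^2/2-gu}\,du=1,\qquad\qquad\lambda_d=\int_0^\infty g(z^{d-1})\,dz.
\end{equation}
Next, consider the Eden model on $\bZ^{d-1}$, started from the origin, in which any site with an occupied neighbor is occupied at rate $1$. By the shape theorem \cite{Ric}, there is a norm $\|\cdot\|$ such that, for each $\eta>0$, the occupied set at time $s$ lies between the lattice balls of radii $(1\mp\eta)s$ with probability tending to $1$ as $s\to\infty$. Order $\bR^{d-1}\times\bR$ by declaring $(x,s)\prec(y,u)$ if $\|y-x\|<u-s$. Let $\mathsf H(a,b)$ be the size of the longest chain between $a$ and $b$ in a Poisson process of intensity $1$, and set
$$
\gamma_d=\lim_{M\to\infty}\frac1M\,\bE\,\mathsf H((0,0),(0,M)).
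$$

\begin{theorem}\label{thm-large}
Assume either $d\ge3$ and $(n\log n)^{(d-1)/d}\ll k\ll n$, or $d=2$ and $\sqrt n\log^2n\ll k\ll n$. Then
$$
T\sim t_*:=\left(\frac{(d\lambda_d)^{d-1}}{(2\gamma_d)^d}\cdot\frac{n^2}{k\,(\log(n/k))^{d-1}}\right)^{1/(d+1)}.
$$
\end{theorem}

When $d=2$, the points between $(0,0)$ and $(0,M)$ form a square of area $M^2/2$. By the theorem of Logan--Shepp and Vershik--Kerov (see \cite{AD}), the longest chain is asymptotic to twice the square root of the area. Thus $\gamma_2=\sqrt2$, and
$$
T\sim\left(\frac{\lambda_2}4\cdot\frac{n^2}{k\log(n/k)}\right)^{1/3}.
$$

As $T$ is stochastically decreasing in $k$, we can also compare $k$ with $k\omega$ and $k/\omega$, where $\omega\to\infty$ arbitrarily slowly. This gives the order of $T$ in the two remaining windows.

\begin{corollary}\label{cor-windows}
Assume $d\ge3$. If $k\asymp\log n$, then $T\asymp n(\log n)^{1-d}$. If $k\asymp(n\log n)^{(d-1)/d}$, then $T\asymp n/k$.
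\end{corollary}

Our path counting is modeled on \cite[Sections 6 and 9]{BGSW}; for growth without bulk nucleation, similar ``chronological paths'' go back to \cite{KS}. The relation between growing faces and longest chains is familiar from polynuclear growth \cite{PS}, and the planar speed $\sqrt{2\e}$ is recorded in \cite[Theorem 2.2]{BGMRS}. Section~\ref{sec-cubes} adapts Holroyd's method \cite{Hol,BBM} to cubes of random sizes, and the comparison with a birth process in Section~\ref{sec-single} extends a planar argument from \cite{BGMRS}.

Section~\ref{sec-prelim} introduces the paths and other basic tools, and Section~\ref{sec-example} illustrates the theorems in three dimensions. Sections~\ref{sec-cubes}, \ref{sec-speed} and~\ref{sec-single} treat the three mechanisms responsible for $\lambda_d$, $\gamma_d$ and $\kappa_d$. We combine them to prove Theorem~\ref{thm-small} in Section~\ref{sec-small}, Theorem~\ref{thm-large} in Section~\ref{sec-large}, and Theorem~\ref{thm-mid} in Section~\ref{sec-mid}. Section~\ref{sec-open} lists some remaining questions.

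\section{Preliminaries}\label{sec-prelim}

Give each site a Poisson clock of rate $1$, and each ring an independent label, uniform on $[0,1]$. A ring is {\it strong\/} if its label is at most $\e$, and a {\it nucleus\/} if its label is at most $1/n$. An empty site becomes occupied when its clock rings, provided that it has two occupied neighbors, or it has one and the ring is strong, or the ring is a nucleus. This construction is monotone. The dynamics {\it restricted\/} to a set ignore all rings outside it. A {\it component\/} is a connected component of the occupied set at some time. Each component is also produced by the dynamics restricted to any set that contains it.

Distances and diameters refer to the supremum norm, and $|\cdot|$ is the $1$-norm. Boxes and cubes are closed and axis-parallel. The {\it hull\/} of a collection of sets is the smallest box containing them, and $\phi(R)$ is the sum of the $d$ side lengths of a box $R$. Constants $C,c>0$ may change from line to line, and we omit roundings that play no role. Throughout,
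$$\ell=\e^{-1/d}\to\infty.$$
An event holds {\it with high probability\/} if its probability tends to $1$, and {\it with overwhelming probability\/} if it fails with probability smaller than any power of $1/n$. Statements of the second kind are made simultaneously for all positions in $[-n^2,n^2]^d$ and all times in $[0,n]$. By the union bound, it suffices to prove them for a fixed position and an integer starting time.

A {\it path\/} is a sequence $(x_0,s_0),\dots,(x_m,s_m)$ with increasing times, such that, for $i\ge1$, $x_i$ is a neighbor of $x_{i-1}$ and $(x_i,s_i)$ is a ring. For $e\in\{\pm e_1,\dots,\pm e_d\}$, the path is {\it $e$-transmissive\/} if this ring is strong whenever $x_i=x_{i-1}+e$. Its {\it gain\/} is $(x_m-x_0)\cdot e$. A {\it layer\/} is a lattice hyperplane perpendicular to $e$.

Let $C_0=2d\exp(2)$. The expected number of $m$-step paths in $[0,u]$ with a given first (or last) site is
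\begin{equation}\label{eq-light}
(2du)^m/m!\le \exp(-m)\qquad\text{if }m\ge C_0u.
\end{equation}
Boundary effects propagate along paths. Hence, to prove that $T>t$ with high probability, we may and will restrict the dynamics to $[-C_0t,C_0t]^d$.

\begin{lemma}\label{lemma-path}
In the dynamics restricted to a finite set, let $y$ belong to a component at time $u$. For every $e$, there is an $e$-transmissive path within that component, which starts at a nucleus that occupied an empty site and reaches $y$ by time $u$.
\end{lemma}

\begin{proof}
Go backward from $y$. If the current site $x$ was occupied by a nucleus, stop. If it was occupied by another strong ring, move to any neighbor that was occupied earlier. Otherwise there are two such neighbors, and we move to one that is different from $x-e$.
\end{proof}

\begin{lemma}\label{lemma-count}
Fix a site $x_0$, a number $\Lambda\ge h$, and $h$ disjoint slabs, each consisting of at most $r$ layers. Consider sequences $(x_i,s_i)$, $1\le i\le h$, with $s_i\le u$ and $x_i$ in the $i$th slab, whose projections $\bar x_i$ along $e$ satisfy $\sum_i|\bar x_i-\bar x_{i-1}|\le\Lambda$. The expected number of such sequences of strong rings with increasing times, and the expected number of such sequences of nuclei, are respectively at most
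$$
\left(Cr(\Lambda/h)^{d-1}\,\e u/h\right)^h\qquad\text{and}\qquad\left(Cr(\Lambda/h)^{d-1}\,u/n\right)^h,
$$
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
The increments of $\bar x_i$ form a vector in $\bZ^{(d-1)h}$ of norm at most $\Lambda$. There are at most $2^{(d-1)h}\binom{\Lambda+(d-1)h}{(d-1)h}$ such vectors, and $r^h$ choices of layers. Each choice contributes $(\e u)^h/h!$ or $(u/n)^h$.
\end{proof}

A {\it cross\/} of a box is a union of $d$ axis-parallel segments through one site, each joining a pair of opposite faces. The union of two intersecting boxes contains a cross of their hull.

\begin{lemma}\label{lemma-fill}
The following hold with overwhelming probability.
\begin{enumerate}
\item Each site rings in every time interval of length $\log^2n$. Each box with $F$ sites has a strong ring in every time interval of length $(1+1/(\e F))\log^2n$.
\item If a box of diameter at most $m$ and a site adjacent to one of its faces are occupied, then all sites adjacent to that face are occupied within time $dm\log^2n$.
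\item If a cross of a box $R$ is occupied, then $R$ is occupied within time $4\phi(R)+\log^2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is a Poisson estimate, and it implies part 2. In part 3, assign to each site of $R$ off the cross two neighbors that are closer to the center of the cross. Occupy the site at its first ring after both are occupied. The delays are independent exponentials with mean $1$. The occupation time of a site is the largest of at most $2^{\phi(R)}$ sums, each of at most $\phi(R)$ delays. It exceeds $4\phi(R)+x$ with probability at most $4^{\phi(R)}e^{-2\phi(R)-x/2}\le e^{-x/2}$.
\end{proof}

Call a finite family of cubes a {\it cluster\/} if it is a single cube, or the disjoint union of two clusters whose hulls intersect. As in \cite{AL}, if the hull of a cluster has $\phi\ge x$ while each of its cubes has $\phi\le x$, then repeated splitting yields a subcluster whose hull has $\phi\in[x,2x]$. The same is true of the diameter.

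\begin{lemma}\label{lemma-cluster}
In the dynamics restricted to a finite set, declare some sites to be {\em sources} at the moment they are occupied, and assign to each source a cube that contains it. Assume that, up to time $t$, the unit neighborhood of every component with a source lies in the hull of the cubes of its sources. Then the cubes of each such component form a cluster.
\end{lemma}

\begin{proof}
Use induction on the number of occupied sites. When a site $z$ is occupied, the clusters of the adjacent components have hulls that contain $z$. So does the cube of $z$, if $z$ is a source. Their union is therefore a cluster.
\end{proof}

\section{Example: three dimensions with $k=n^\alpha$}\label{sec-example}

For $d=3$ we have $\kappa_3=3\pi^2/8$, and our theorems give the following. The power law carries a correction for every $\alpha\in[0,1)$.
\begin{itemize}
\item If $\alpha=0$, then $T\sim(\lambda_3^*)^2\,n/\log^2n$.
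\item If $0<\alpha\le2/5$, then $T\sim\dfrac{3\pi^2}{24-44\alpha}\cdot\dfrac{n^{1-\alpha}}{\log n}$.
\item If $2/5\le\alpha<2/3$, then $T\sim\dfrac{3\pi^2}{16-24\alpha}\cdot\dfrac{n^{1-\alpha}}{\log n}$.
\item If $\alpha=2/3$, then $T\sim\dfrac{3\pi^2}{16}\cdot\dfrac{n^{1/3}}{\log\log n}$.
\item If $2/3<\alpha<1$, then $T\sim\left(\dfrac{9\lambda_3^2}{8\gamma_3^3(1-\alpha)^2}\right)^{1/4}\dfrac{n^{(2-\alpha)/4}}{\sqrt{\log n}}$.
\end{itemize}

\section{Clusters of random cubes}\label{sec-cubes}

In this section $p\to0$ and $q=p^{1/(d-1)}$. In the {\it uniform model\/}, the centers of the cubes form a Poisson process of intensity $p$ on $\bR^d$, and the sides are independent and uniform on $[0,1]$. In the {\it lattice model\/}, the centers form a Poisson process on $\bZ^d$ with mean $p$ per site, and all sides equal $2$.

\subsection{Covering an interval}

Let $Q_z(x)$ be the probability that $[0,x]$ is covered in the one-dimensional uniform model with intensity $z$.

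\begin{lemma}\label{lemma-cover}
Equation (\ref{eq-g}) defines a smooth decreasing function $g$, with $g(0+)=\infty$, $g(\infty)=0$ and $\lambda_d<\infty$. For $x\ge0$,
$$
e^{-g(z)(x+1)}\le Q_z(x)\le e^{-g(z)x}.
$$
\end{lemma}

\begin{proof}
Let $h(w)=\int_0^w(1-y)_+dy$ and $\rho(w)=zh'(w)e^{-zh(w)}$. The infimum $V$ of the uncovered part of $[0,\infty)$ is a stopping time when intervals are revealed in the order of their left endpoints. Computing the probability that $x$ is uncovered gives
$$
e^{-z/2}=\bE\big[e^{-zh(x-V)};\,V\le x\big].
$$
Substitute $e^{-zh(y)}=e^{-z/2}+\int_y^\infty\rho$. As $\prob{V>x}=Q_z(x)$ and $\int\rho=1-e^{-z/2}$, we get
$$
Q_z(x)=\int_0^1\rho(w)Q_z(x-w)\,dw\qquad(x\ge0),
$$
where $Q_z=1$ on $[-1,0)$. The function $e^{-gx}$ solves the same equation exactly when
\begin{equation}\label{eq-g2}
\int_0^1\rho(w)e^{gw}\,dw=1.
\end{equation}
This has a unique root $g>0$, which is smooth in $z$. The claimed bounds hold on $[-1,0)$, and extend to all $x$ because $\int\rho<1$. With $u=1-w$ and $\psi(u)=zu^2/2-gu$, equation (\ref{eq-g2}) reads
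\begin{equation}\label{eq-g3}
z\int_0^1ue^{\psi(u)}\,du=e^{\psi(1)}.
\end{equation}
This is equivalent to (\ref{eq-g}), since $\int_0^1(zu-g)e^{\psi}du=e^{\psi(1)}-1$.

Monotonicity of $Q_z$ in $z$ implies that of $g$, and (\ref{eq-g2}) gives $e^g\ge2/z$. Finally, an interval of length $1/4$ is covered if it contains the center of a random interval of length at least $1/2$. Hence $g(z)\le-4\log(1-e^{-z/8})$, which proves the remaining claims.
\end{proof}

The next lemma is the reason that the cheapest large clusters are close to cubes.

\begin{lemma}\label{lemma-convex}
The function $g$ is convex.
\end{lemma}

\begin{proof}
Fix $z$ and let $m=-g'(z)\ge0$. Differentiating (\ref{eq-g}) gives $m/g=\int_0^1(mu+u^2/2)\,ge^{\psi}du$. As $ge^\psi$ is a probability density on $[0,1]$,
\begin{equation}\label{eq-m}
0<m/g\le m+1.
\end{equation}
Let $w$ be a random variable with density $\rho(w)e^{gw}$, and let $Y=h(w)+mw$. Differentiating the logarithm of (\ref{eq-g2}) twice, we find $\bE Y=1/z$ and
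$$
g''(z)\,\bE w=z^{-2}-\operatorname{Var}Y=2(\bE Y)^2-\bE Y^2.
$$
It suffices to show that $Y$ has a nondecreasing hazard rate. Indeed, then $\prob{Y>x+y}\le\prob{Y>x}\prob{Y>y}$, and integration over $x,y\ge0$ gives $\bE Y^2\le2(\bE Y)^2$.

In terms of $u=1-w$, the tail and the density of $Y$ are the same multiple of
$$
S(u)=\int_0^uxe^{\psi(x)}dx\qquad\text{and}\qquad \varphi(u)=\frac{ue^{\psi(u)}}{u+m}.
$$
We need $\varphi/S$ to be nonincreasing in $u$. That is, we need $\Delta:=\varphi-\chi S\ge0$, where
$$
\chi=\frac{\varphi'}{S'}=\frac{zu-g}{u+m}+\frac m{u(u+m)^2}.
$$
Now $\Delta(0+)=0$ and $\Delta'=-\chi'S$. Moreover,
$$
(u+m)^2\chi'=zm+g-\frac m{u^2}-\frac{2m}{u(u+m)}
$$
increases from $-\infty$. So $\Delta$ first increases and then possibly decreases, and we only need to check $u=1$. By (\ref{eq-g3}) and (\ref{eq-m}),
\[
\Delta(1)=\frac{e^{\psi(1)}}{z(1+m)}\Big(g-\frac m{1+m}\Big)\ge0.\qedhere
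\]
\end{proof}

In the one-dimensional lattice model, a covered interval contains no two consecutive integers without a center. For $j$ integers, this has probability at most $e^{-g^*(z)(j-1)}$. Also, $g^*$ is smooth, convex, and decreasing from $\infty$ to $0$. Both facts are from \cite{Hol}. When we treat the two models together, $(g,\lambda_d)$ stands for $(g^*,\lambda_d^*)$ in the lattice case. In either model, a union of $j$ disjoint intervals of total length $x$ is covered with probability at most
\begin{equation}\label{eq-cover}
e^{-g(z)(x-5j)},
\end{equation}
because shortening each interval by $3$ makes the covering events independent.

\subsection{Existence of large clusters}

A {\it route\/} is a sequence of boxes $S_0,S_1,\dots$ such that $S_0$ is one of the random cubes, and each $S_{i+1}$ lies in the hull of $S_i$ and a random cube that meets $S_i$.

\begin{lemma}\label{lemma-route}
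Consider the uniform model, fix $\eta>0$, and let $K=e^{(\lambda_d+\eta)/q}$. With high probability, $[-2K,2K]^d$ contains a route of $O(K)$ boxes, each of diameter $O(q^{-3})$, the last of which contains the origin.
\end{lemma}

\begin{proof}
Let $s=\lceil q^{-1/2}\rceil$, and let $m\sim q^{-3}$ be a multiple of $s$. Consider the following two requirements.
\begin{itemize}
\item For $0\le i\le4s$, a cube of side at least $3/4$ has its center in $[i/4,\,i/4+1/8]^d$.
\item For $1\le j<m/s$ and each axis, $[js,(j+1)s]$ is covered by the projections on that axis of the cubes whose centers have all other coordinates in $[0,js]$.
\end{itemize}
The first gives a route to $[0,s]^d$. The second extends it from $[0,js]^d$ to $[0,(j+1)s]^d$, one direction at a time. By the Harris--FKG inequality and Lemma~\ref{lemma-cover}, both hold with probability at least
$$
(cp)^{4s+1}\exp\Big(-d(s+1)\sum_{j\ge1}g\big((qjs)^{d-1}\big)\Big)\ge e^{-(d\lambda_d+o(1))/q}.
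$$
They depend only on centers in $[-1,m+1]^d$. So, with high probability, they hold for one of the $c(K/m)^d$ disjoint translates of this box in $[-K,K]^d$. With high probability each translate also has at most $m^d$ centers, so that the route so far has $O(m^{d+1})=o(K)$ boxes.

A box with one side $1/8$ and the other sides $m$ contains the center of a cube of side at least $3/4$, except with probability $e^{-cpm^{d-1}}\le e^{-c/q^2}$. With high probability, this holds for all such boxes in $[-2K,2K]^d$ with vertices in $\frac18\bZ^d$. One step of the route can then shift a cube of side $m$ by $1/8$ in any direction, and $O(K)$ steps bring it to the origin.
\end{proof}

\subsection{Absence of large clusters}

Consider either model, and fix an integer $J=J(p)=o(1/q)$. The {\it frame\/} of a cluster is the smallest box with integer vertices that contains it. Let $I(R)$ be the event that $R$ is the frame of a cluster consisting of random cubes and at most $J$ arbitrary extra cubes of side at most $2$.

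\begin{lemma}\label{lemma-frame}
For every $\delta>0$ there is a $B$ such that, for small $p$ and $B/q\le\phi(R)\le3B/q$,
$$
\prob{I(R)}\le e^{-(d\lambda_d-\delta)/q}.
$$
\end{lemma}

\begin{proof}
Let $f(y)=(1-\eta)g(y+\eta)$, with $\eta>0$ so small that $d\int_0^\infty f(z^{d-1})dz>d\lambda_d-\delta/2$. For $x\in\bR_+^d$, write $\hat x_i=\prod_{j\ne i}x_j$, and let
$$
W(x)=\inf\int\sum_if(\hat y_i)\,dy_i,
$$
where the infimum is over coordinatewise nondecreasing, piecewise linear curves $y$ from $0$ to $x$.

\medskip\noindent{\it Step 1\/}. The function $W$ satisfies
\begin{align}
&W(x')\le W(x)+\textstyle\sum_if(\hat x_i)(x_i'-x_i)&&\text{if }x\le x',\label{eq-W1}\\
&W(x)\le W(x')+W(x'')&&\text{if }\max(x',x'')\le x\le x'+x'',\label{eq-W2}\\
&W(x)\ge d\lambda_d-\delta/2&&\text{if $|x|\ge B$, for a suitable $B$.}\label{eq-W3}
\end{align}

The first holds since $f$ decreases. For the second, if $y$ runs from $0$ to $x''$, then $\min(x'+y,x)$ runs from $x'$ to $x$, lies above $y$, and has smaller increments. For the third, write $f(y)=\int_0^\infty(a-y)_+f''(a)\,da$, and recall that $f''\ge0$. If $da^{1/(d-1)}\le B$, any curve to $x$ passes through a point $w$ with $|w|=da^{1/(d-1)}$. Dropping the rest of the curve and using the inequality of the means,
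$$
\int\sum_i(a-\hat y_i)_+dy_i\ge a|w|-\prod_iw_i\ge(d-1)a^{d/(d-1)}=d\int_0^\infty(a-z^{d-1})_+dz.
$$
Integrate against $f''(a)\,da$ and take $B$ large.

\medskip\noindent{\it Step 2\/}. For boxes $R\subseteq R'$ with integer vertices, let $G_i$ be the difference of their projections on axis $i$. Let $D(R,R')$ be the event that each $G_i$, apart from $J+4$ intervals of length $2$, is covered by projections of random cubes whose centers lie in $R'$ and have $i$th coordinate in $G_i$. This event is independent of the cubes centered in $R$. Let $a$ and $a+s$ be the vectors of sides of $R$ and $R'$, and let $x=qa$. We claim that, for a small enough constant $\beta>0$, if $\phi(R')\le3B/q$ and $|s|\le\beta/q$, then
\begin{equation}\label{eq-D}
\prob{D(R,R')}\le\exp\Big(-\sum_if(\hat x_i)s_i+o(1/q)\Big).
\end{equation}

Enlarge the exceptional intervals to integer intervals of length $3$. As they form a subset of size $o(1/q)$ of a set of size $O(1/q)$, they can be chosen in $e^{o(1/q)}$ ways. Condition on the cubes whose centers in $R'$ have at least two coordinates in the respective sets $G_i$. Their number $Y$ is Poisson with mean at most $Cq|s|^2$. The other relevant cubes project to $d$ independent one-dimensional models, of intensities at most $\hat x_i+\eta$. By (\ref{eq-cover}),
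$$
\prob{D(R,R')}\le\exp\Big(-\sum_ig(\hat x_i+\eta)s_i+o(1/q)\Big)\,\bE e^{CY}.
$$
Here $\bE e^{CY}\le e^{C\beta|s|}$, with constants that depend only on $d$, $B$ and $\eta$. This proves (\ref{eq-D}) for small $\beta$. We also require $g((3\beta)^{d-1})\ge df(0)$.

\medskip\noindent{\it Step 3\/}. Write $W(R)$ for the value of $W$ at $q$ times the vector of sides of $R$. We show by induction on $j\ge2$ that, uniformly over $\phi(R')\le\min(j\beta,3B)/q$,
$$
\prob{I(R')}\le\exp(-W(R')/q+o(1/q)).
$$
Only a bounded number of steps is needed, so this and (\ref{eq-W3}) prove the lemma.

For $j=2$, the longest side of $R'$ must be covered, apart from $J+2$ short intervals, by a model of intensity at most $(3\beta)^{d-1}$. By (\ref{eq-cover}), this has probability at most $\exp(-f(0)\phi(R')+o(1/q))$, while $W(R')\le qf(0)\phi(R')$.

If $\phi(R')>2\beta/q$, split the cluster repeatedly, each time keeping the part whose frame has the larger $\phi$. Stop at the first split in which both parts have $\phi\le\phi(R')-\beta/q$. Let $R_1$ and $R_2$ be their frames, and $R$ the frame of their union. Then $R_1\cap R_2\ne\emptyset$ and $\phi(R')-\phi(R)<\beta/q$. Moreover, $D(R,R')$ occurs, and $I(R_1)$ and $I(R_2)$ occur on disjoint sets of cubes. For increasing events of a marked Poisson process, the probability of disjoint occurrence is at most the product of the probabilities \cite{vdB}. Therefore
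$$
\prob{I(R')}\le\sum_{R_1,R_2}\prob{D(R,R')}\prob{I(R_1)}\prob{I(R_2)}.
$$
The sum has $q^{-O(1)}$ terms. Apply the induction hypothesis, (\ref{eq-D}), (\ref{eq-W2}) and (\ref{eq-W1}).
\end{proof}

\begin{corollary}\label{cor-cubes}
Consider the uniform model, fix $\eta>0$, and let $K=e^{(\lambda_d-\eta)/q}$. With high probability, no cluster with centers in $[-K,K]^d$ has the origin in its hull.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma-frame} with $J=0$ and the union bound, with high probability all such hulls have $\phi<B/q$. If one of them contains the origin, there are two possibilities. Either there is a center within distance $3d$ of the origin, or there is a cluster within distance $B/q$ with $\phi\in[3d,6d]$, which has at least three cubes. The total probability is $O(p+q^{-d}p^3)=o(1)$.
\end{proof}

\section{The speed of a face}\label{sec-speed}

In this section $e=e_d$, and layers are horizontal. We show that faces advance at speed $\gamma_d/\ell$. If horizontal distances and times are divided by $\ell$, the strong rings in successive layers converge to independent Poisson processes $\Pi_1,\Pi_2,\dots$ of intensity $1$.

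\subsection{Chains}

By superadditivity, $\gamma_d$ exists and equals $\sup_M\bE\,\mathsf H((0,0),(0,M))/M>0$. It is finite, as the expected number of chains of size $h$ between these two points is at most $(CM^d)^h/(dh)!$. A {\it layered chain\/} is a chain $z_1\prec\dots\prec z_m$ with $z_i\in\Pi_i$.

\begin{lemma}\label{lemma-chain}
\begin{enumerate}
\item A bounded region contains a layered chain of size $m$ with the same probability as it contains a chain of $m$ points of $\Pi_1$.
\item For fixed $a,\eta>0$, the probability that $[-aM,aM]^{d-1}\times[0,M]$ contains a layered chain of size $(\gamma_d+\eta)M$ tends to $0$ as $M\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\Pi_1\cup\dots\cup\Pi_m$ as one process with independent uniform labels modulo $m$. Let $h(z)$ be the size of the longest chain in the region that lies below $z$ and has labels $1,2,3,\dots$. Call $z$ {\it useful\/} if its label is $h(z)+1$. Revealing the labels in time order shows that the useful points form a Poisson process of intensity $1$. Along a chain of useful points, $h$ strictly increases. Conversely, a point that is minimal among the ends of correctly labeled chains of size $j$ has $h=j-1$, so is useful. By induction, the longest useful chain and the longest correctly labeled chain have the same size. This proves part 1.

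Every chain in the box of part 2 lies between $(Mx,-\eta'M)$ and $(My,(1+\eta')M)$, for some $x,y$ in a finite net that depends on $\eta'>0$. By reflection and superadditivity, twice the expected value of $\mathsf H$ for these two points is at most $\bE\,\mathsf H((0,0),(0,2(1+2\eta')M))\le2\gamma_d(1+2\eta')M$. Apply the subadditive ergodic theorem to each pair $x,y$, take $\eta'$ small, and use part 1.
\end{proof}

We also need a uniform version of the shape theorem.

\begin{lemma}\label{lemma-eden}
Fix $A,A',\eta>0$, and a $(d-1)$-dimensional cube of side $A\ell$ in one layer. With high probability, the following hold for all $x,y$ in this cube and $0\le s\le u\le A'\ell$.
\begin{enumerate}
\item If $\|y-x\|\le u-s-\eta\ell$, some path within the cube leads from $(x,s)$ to $y$ by time $u$.
\item If $\|y-x\|\ge u-s+\eta\ell$, no path within the layer does.
\end{enumerate}
\end{lemma}

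\begin{proof}
The sites reached by paths within a layer form an Eden model. Take constants $\eta_3\ll\eta_2\ll\eta_1\ll\eta$, and extend the clocks to negative times. By Chernoff's bound, with high probability a fixed shortest lattice path between any $x$ and $y$ can be traversed, from any starting time, in time $2|y-x|+\eta_3\ell$. Apply the shape theorem at the boundedly many relevant points of a space-time grid of mesh $\eta_3\ell$, for durations that are multiples of $\eta_3\ell$. Every $(x,s)$ can be reached from a grid point, and can reach one, within time and distance $C\eta_3\ell$. This gives both claims with $C\eta_3$ in place of $\eta$, except for the confinement in part 1.

To obtain it, use shortest paths to move $x$ and $y$ to distance $\eta_1\ell$ from the boundary, and cut the segment between them into pieces of length at most $\eta_2\ell$. By part 2, the paths for these pieces stay in the cube. The time lost is at most $C(\eta_1+\eta_3/\eta_2)\ell$.
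\end{proof}

\subsection{Upper bound on the passage time}

\begin{lemma}\label{lemma-tower}
For every $\eta>0$ there is an $A$ such that the following holds with overwhelming probability. If a cube of side $A\ell$ is occupied, then the column of height $y$ over any of its faces is occupied within time $(1+\eta)y\ell/\gamma_d+\ell\log^2n$.
\end{lemma}

\begin{proof}
Choose $M$ with $\bE\,\mathsf H((0,0),(0,M))>\gamma_dM/(1+\eta/4)$. Choose $A$ so that the region between these two points fits into the cylinder $(0,A)^{d-1}\times\bR_+$. Let $\sigma_m$ be the first time by which the cylinder contains a layered chain of size $m$. Stack copies of the region. Lemma~\ref{lemma-chain} and the elementary renewal theorem give $\bE\sigma_m\le(1+\eta/4)m/\gamma_d$ for large $m$.

Let $S_m$ be the time needed to fill $m$ layers of the column, in the dynamics restricted to the column and started from its base. Suppose these layers contain strong rings with horizontal positions $x_i$ and times $s_i$, such that $\|x_{i+1}-x_i\|\le s_{i+1}-s_i-2\eta'\ell$. Suppose also that Lemma~\ref{lemma-eden} holds with $\eta'$ in each layer. We claim that position $x$ in layer $i$ is occupied at time $u$ whenever
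$$
\|x-x_i\|\le u-s_i-\eta'\ell.
$$
This is clear for $i=1$. If it holds for $i$, then part 2 of Lemma~\ref{lemma-eden} shows that all paths in layer $i+1$ of the column from $(x_{i+1},s_{i+1})$ run above occupied sites. They therefore occupy their own sites, and part 1 gives the claim for $i+1$. Letting $n\to\infty$ and then $\eta'\to0$, we get
$$
\limsup_n\prob{S_m>(\sigma+CA)\ell}\le\prob{\sigma_m\ge\sigma}\qquad\text{for all }\sigma>0,
$$
where $C$ depends only on $d$.

One can also fill each layer by waiting for one strong ring and spreading along shortest paths. Thus $S_m/\ell$ has an exponential tail, uniformly in $n$. It follows that $\bE S_m/\ell\le(1+\eta/2)m/\gamma_d$ for a large fixed $m$ and all large $n$. The time to reach height $y$ is dominated by a sum of $\lceil y/m\rceil$ independent copies of $S_m$, and Chernoff's bound completes the proof.
\end{proof}

\subsection{Lower bound on the passage time}

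\begin{lemma}\label{lemma-speed}
Fix $\delta>0$. With overwhelming probability, every transmissive path of duration $u$ has gain at most $(1+\delta)\gamma_du/\ell+\log^2n$.
\end{lemma}

\begin{proof}
Let $\eta=\min(1,\delta\gamma_d/4)$, and let $M$ be a large constant. For $j\in\bZ^{d-1}$ and $h\in\bZ$, define the {\it cell\/}
$$
V_{j,h}=\big(M\ell j+[0,M\ell)^{d-1}\big)\times[\eta Mh,\eta M(h+1)).
$$
Call a transmissive path {\it short\/} if its times lie in $[0,M\ell]$.

\medskip\noindent{\it Step 1\/}. There is an integer $a_0=a_0(d)$ such that, for $a\ge a_0$, with probability at least $1-2e^{-aM/2}$, no short path from a given cell makes $aM\ell$ steps or rises $aM$ layers above the cell.

The first possibility is handled by (\ref{eq-light}). Otherwise, the first visits to the $h=aM$ layers above the cell are strong rings. Lemma~\ref{lemma-count}, with $x_0$ a corner of the cell, $\Lambda=(a+d)M\ell$ and $u=M\ell$, bounds the probability by $(C/a)^h$.

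\medskip\noindent{\it Step 2\/}. The probability that a short path from $V_{0,0}$ rises $(\gamma_d+\eta)M$ layers above this cell tends to $0$, as first $n\to\infty$ and then $M\to\infty$.

Stop such a path when it reaches that height. Apply Step 1 to $V_{0,0}$, and to the cells with $\|j\|_\infty\le a_0+1$ that meet the layer at height $-(a_0+2)M$. Outside an event of probability $Ce^{-a_0M/2}$, the path then stays within horizontal distance $(a_0+1)M\ell$ of the origin and within $O(M)$ fixed layers. For fixed $M$, the number of strong rings in this region by time $M\ell$ is tight as $n\to\infty$. It bounds the number of upward steps, and hence also the number of downward steps.

Apply part 2 of Lemma~\ref{lemma-eden}, with an arbitrarily small error, to each horizontal piece of the path. The first visits $(x_i,s_i)$ to successive layers above the cell are then strong rings with $\|x_{i+1}-x_i\|\le s_{i+1}-s_i+o(\ell)$. In the limit they form a layered chain, as almost surely no pair of Poisson points gives equality. Lemma~\ref{lemma-chain} proves the claim.

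\medskip\noindent{\it Step 3\/}. Let $P(j,h)$ be the probability of a short path from $V_{0,0}$ to $V_{j,h}$. Put $h_0=\lceil\gamma_d/\eta\rceil+2$ and $b=4(2a_0+3)^{d-1}$. For a large $M$ and all large $n$,
$$
\sum_{j,h}P(j,h)\,b^h\le b^{h_0+1}.
$$
Indeed, the terms with $\|j\|_\infty\le a_0+1$ and $h\le h_0$ contribute at most $b^{h_0+1}/2$. By Step 1, the terms with $\max(\|j\|_\infty-1,\eta(h-1))\ge a_0$ have a sum that tends to $0$ as $M\to\infty$. Step 2 covers the finitely many others.

Now record the cell of a path at multiples of $M\ell$. Different time intervals are independent. So the probability that some path from a given cell increases its index $h$ by $i(h_0+1)+x$ in $i$ intervals is at most $b^{-x}$. Take $x=\log^{3/2}n$, and note that $\eta(h_0+1)\le(1+\delta)\gamma_d$.
\end{proof}

\section{Early growth of a droplet}\label{sec-single}

In this section, sides of lattice boxes are counted in sites. Let $b_d=2d^{2-d}$. By Maclaurin's inequality, a box $R$ has at most $b_d\phi(R)^{d-1}$ adjacent sites, with equality for cubes. For $d\ge3$, we have $I_d:=\int_0^\infty\log(1+x^{1-d})\,dx=\pi/\sin\frac\pi{d-1}$, and calculus gives
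\begin{equation}\label{eq-L}
L(\theta):=\max_{y>0}\,\big(I_dy-b_d\theta y^{d-1}\big)=(\kappa_d/\theta)^{1/(d-2)}.
\end{equation}
The maximizer $y$ is a constant multiple of $L(\theta)$.

\subsection{Producing a droplet}

Let $w_0=\log^{10}n$ if $d\ge3$, and $w_0=\ell\log^{1/3}\ell$ if $d=2$. Partition $\bZ^d$ into cubic {\it tiles\/} of side $w_1=w_0\sqrt{\log w_0}$. Starting from the first nucleus of a tile, grow an occupied box as follows. Wait for a strong ring adjacent to the box, complete the new face by waiting for its sites to ring one at a time, and repeat until $\phi=2dw_0$.

The tile is {\it $t$-fertile\/} if the nucleus is farther than $2dw_0$ from its boundary, the procedure takes time at most $t$, and the final box contains a cube of side $w_0$. These events are independent of each other and of the times of the first nuclei. Denote their probability by $\varrho(t)$.

\begin{lemma}\label{lemma-fertile}
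Assume $t\gg w_0^d$.
\begin{enumerate}
\item If $d\ge3$ and $\e t\to\infty$, or $d=2$ and $\e t\gg\log\ell$, then $\varrho(t)\to1$.
\item If $d\ge3$ and $\e t\to0$, then $\varrho(t)\ge e^{-(1+o(1))L(\e t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the sides are $a_1,\dots,a_d$, then $a_j$ increases next with probability proportional to $1/a_j$. This is the jump chain of $d$ independent birth processes that leave state $a$ at rate $1/a$. Each of these is almost surely asymptotic to $\sqrt{2s}$ at time $s$, so the ratios of the sides tend to $1$.

Given $\eta>0$, we may therefore fix $i_0$ so that the following has probability at least $1-\eta$. Whenever $\phi=i\ge i_0$, all sides are at least $i/(2d)$, and there are at least $(1-\eta)b_di^{d-1}$ adjacent sites. Condition on such a sequence of shapes. With high probability, completing the faces takes time $O(w_0^d)=o(t)$. Independently, the total wait for strong rings is dominated by $\sigma/\e$, where
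$$
\sigma=\sum_{i<i_0}E_i+\sum_{i\ge i_0}\frac{E_i}{(1-\eta)b_di^{d-1}}
$$
and the $E_i$ are independent exponentials with mean $1$. For $d=2$ we end the sum at $4w_0$. Markov's inequality now gives part 1.

For $d\ge3$, a Riemann sum gives $-\log\bE e^{-\mu\sigma}\sim I_d\big(\mu/((1-\eta)b_d)\big)^{1/(d-1)}$ as $\mu\to\infty$. De Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT} states that $-\log\bE e^{-\mu\sigma}\sim K\mu^a$, with $0<a<1$, implies $-\log\prob{\sigma\le\theta}\sim\max_\mu(K\mu^a-\mu\theta)$ as $\theta\to0$. Here the maximum equals $L((1-\eta)\theta)$, which proves part 2.
\end{proof}

From then on, growth is fast. For $d\ge3$, let
$$
\tau(m)=C(\e^{-1}w_0^{2-d}+m^2)\log^2n.
$$
Applying parts 1 and 2 of Lemma~\ref{lemma-fill} to one face at a time gives the following.

\begin{lemma}\label{lemma-grow}
Assume $d\ge3$. With overwhelming probability, if a cube of side $w_0$ is occupied, then a cube of side $m$ that meets it is occupied within time $\tau(m)$.
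\end{lemma}

\subsection{Ruling out a droplet}

Let $d\ge3$, and fix a time $t$ and an integer $r$. A component is {\it large\/} if its diameter is at least $r$, and {\it small\/} otherwise. A site $z$ is {\it explosive\/} if the dynamics restricted to $z+[-r,r]^d$ produce a large component by time $t$. If the occupation of $z$ by time $t$ creates a large component out of small ones, then $z$ is explosive.

We dominate the dynamics in $z+[-r,r]^d$ by the following {\it comparison process\/}. Place at time $0$ all the $j$ nuclei that appear in this box by time $t$. At all times, instantly replace any two occupied boxes within graph distance $2$ by their hull. In addition, each other strong ring in $z+[-r,r]^d$ that is adjacent to an occupied box adds a whole face to it. We call the last event a {\it birth\/}.

Let $\Phi$ be the sum of $\phi$ over the current boxes. Initially $\Phi\le dj$. Merging does not increase $\Phi$, a birth increases it by at most $1$, and births occur at rate at most $\e b_d\Phi^{d-1}$. A large component requires $\Phi\ge r$.

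\begin{lemma}\label{lemma-explosive}
Assume that $\e t\to0$, and that $L=L(\e t)$ satisfies $L^{d-1}t/n\to0$. For every $\delta>0$ there is a $B$ such that, with $r=\lceil BL\rceil$, a site is explosive with probability at most $Cr^d(t/n)e^{-(1-\delta)L}$.
\end{lemma}

\begin{proof}
The number $j$ is Poisson with mean $\nu=(2r+1)^dt/n=o(L)$. So $\prob{j\ge1}\le\nu$, and $\prob{j\ge\eta L}\le\nu e^{-L}$ for any fixed $\eta>0$ and large $n$. If $1\le j<\eta L$, then $\Phi$ is dominated by a birth process with rates $\e b_di^{d-1}$, started at $d\eta L$. Let $y$ be the maximizer in (\ref{eq-L}). By the exponential Markov inequality, this process reaches $r$ by time $t$ with probability at most
$$
\exp\Big(b_d\e t\,y^{d-1}-\sum_{d\eta L\le i<r}\log\big(1+(y/i)^{d-1}\big)\Big).
$$
For small $\eta$ and large $B$, the sum is at least $I_dy-\delta L$.
\end{proof}

\begin{lemma}\label{lemma-origin}
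If $r\to\infty$ and $\e t=O(1/r)$, then with high probability the origin is not in a small component at time $t$.
\end{lemma}

\begin{proof}
Let $m=d(d+1)$. If the origin's component has diameter less than $m$, there is a strong ring within distance $m$, which has probability $O(\e t)$. Otherwise, at some time there was a component of diameter in $[m,2m]$ within distance $r$. It is contained in the two-neighbor closure of its sites with a strong ring. As merging does not increase $\Phi$, there are at least $m/d=d+1$ such sites. This has probability $O(r^d(\e t)^{d+1})=o(1)$.
\end{proof}

\section{Small $k$}\label{sec-small}

Here $d\ge3$, $k\ll\log n$, and $\delta\in(0,1)$ is fixed. Let $t_a=n(\lambda_d^*/\log n)^{d-1}$.

\subsection{Upper bound}

\begin{lemma}\label{lemma-small-up}
With high probability, $T\le(1+2\delta)t_a$.
\end{lemma}

\begin{proof}
By \cite{BBDM}, the density at which two-neighbor bootstrap percolation fills a cube of side $K$ with probability $1/2$ is $((\lambda_d^*+o(1))/\log K)^{d-1}$. Let $K=n^{1-\eta}$ with a small $\eta$. Then, with high probability, the nuclei present at time $(1+\delta)t_a$ fill one of $\log n$ disjoint cubes of side $K$ near the origin under that rule. Let $m=\log^{d+1}n$. By the Aizenman--Lebowitz lemma \cite{AL}, some box with longest side in $[m,2m+2]$ inside that cube is filled by its own nuclei. By Lemma~\ref{lemma-fill}, our dynamics occupy it within additional time $\log^Cn$.

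With overwhelming probability, every axis-parallel segment of $m$ sites contains a nucleus by time $t_a$. So part 2 of Lemma~\ref{lemma-fill} lets us enlarge the box to a cube of side $m$, and then move this cube to the origin, in time $\log^Cn$ per face. The total is $K\log^Cn=o(t_a)$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lemma-small-low}
With high probability, $T>t:=(1-\delta)t_a$.
\end{lemma}

\begin{proof}
The nuclei up to time $t$ are the centers of a lattice model with $p=t/n$. By Lemma~\ref{lemma-frame}, there are $\eta,B>0$ such that $\prob{I(R)}\le n^{-d-\eta}$ whenever $B/q\le\phi(R)\le3B/q$ and $J=o(\log n)$. Let $r=\lceil B/q\rceil\asymp\log n$. As $\e t=kp=O(1/r)$, by Lemma~\ref{lemma-origin} it suffices to show that a site is explosive with probability $o(n^{-d})$.

Except with probability $n^{-2d}$, the comparison process starts with at most $C\log n$ nuclei. Until $\log n$ births have occurred, $\Phi\le C\log n$, so births occur at rate at most $Ck/t$. Let
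$$
J=\big\lceil\log n/\sqrt{\log(k^{-1}\log n)}\,\big\rceil=o(\log n).
$$
The probability of $J$ births by time $t$ is at most $(Ck/J)^J\le n^{-2d}$. If there are fewer, put an extra cube of side $2$ at the site of each birth. The unit neighborhood of any box of the comparison process is then the hull of a cluster. A large component thus implies $I(R)$ for one of $\log^Cn$ boxes $R$ with $B/q\le\phi(R)\le3B/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-small}]
Combine Lemmas~\ref{lemma-small-up} and~\ref{lemma-small-low}.
\end{proof}

\section{Large $k$}\label{sec-large}

We use the definition of $t_*$ in the form
\begin{equation}\label{eq-tstar}
(2\gamma_dt_*/\ell)^d\,t_*/n=(\lambda_d/\log\ell)^{d-1}.
\end{equation}
Under the assumptions of Theorem~\ref{thm-large}, $t_*\ge n^{c}$ and $t_*\gg1/\e=\ell^d$. For $d=2$, also $t_*\gg\ell^2\log\ell$.

\subsection{Upper bound}

The next lemma only assumes $k\ll n$, as we will need it again in Section~\ref{sec-mid}. Let $t_2=\tau(\ell\log n)$ if $d\ge3$, and $t_2=0$ if $d=2$.

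\begin{lemma}\label{lemma-large-up}
Fix $\delta>0$. Assume $\varrho(t_1)\ge\varrho$ and $t_1+t_2\ll n$. Assume also that $t'=(1+\delta)\varrho^{-1/(d+1)}t_*$ satisfies
$$
\ell\,(\ell+w_1+\log^2n)\ll t'\ll n/w_1^d.
$$
Then $T\le t_1+t_2+(1+o(1))t'$ with high probability.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small. For $s\le t'$, a tile is $t_1$-fertile and has a nucleus by time $s$ with probability at least
$$
\varrho\,(1-e^{-w_1^ds/n})\ge1-e^{-(1-\eta)\varrho w_1^ds/n}.
$$
Hence we can couple the dynamics with a Poisson process of intensity $(1-\eta)\varrho/n$ on $\bR^d\times[0,t']$ so that, for each of its points $(x,s)$, the tile of $x$ contains an occupied cube of side $w_0$ at time $s+t_1$.

Call a real box occupied if the smallest lattice box containing it is. Let $A$ be given by Lemma~\ref{lemma-tower}. At time $s+t_1+t_2$, an occupied cube of side $A\ell$ meets the tile of $x$. This follows from Lemma~\ref{lemma-grow} if $d\ge3$, and from $w_0\gg\ell$ if $d=2$. Grow columns on all its faces, and fill their hull using part 3 of Lemma~\ref{lemma-fill}. With $u=\gamma_d/((1+\eta)\ell)$, we conclude that all the cubes with center $x$ and side $2u(t'-s)$ are occupied by time $t_1+t_2+(1+o(1))t'$.

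In units of $a=2ut'$, these cubes form a uniform model. By (\ref{eq-tstar}), its intensity is
$$
p=(1-\eta)(1+\eta)^{-d}(1+\delta)^{d+1}(\lambda_d/\log\ell)^{d-1}.
$$
For small $\eta$, Lemma~\ref{lemma-route} therefore applies with $K\le\ell^{1-\eta}$. By part 3 of Lemma~\ref{lemma-fill}, each step of the route takes time $O(a\log^3\ell)$. The whole route takes time $O(t'\ell^{-\eta}\log^3\ell)=o(t')$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lemma-large-low}
Under the assumptions of Theorem~\ref{thm-large}, $T>t:=(1-\delta)t_*$ with high probability, for any fixed $\delta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small and $u=(1+\eta)\gamma_d/\ell$. To a nucleus $(x,s)$ with $s\le t$, assign a cube of side $2u((1+\eta)t-s)$, centered at an independent uniform point of $x+[-1/2,1/2]^d$. Declare the sites occupied by nuclei to be sources. As $\eta ut\gg\log^2n$, Lemmas~\ref{lemma-path} and~\ref{lemma-speed}, applied in all $2d$ directions, verify the hypothesis of Lemma~\ref{lemma-cluster} with high probability. If the origin is occupied at time $t$, it then lies in the hull of a cluster.

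Add independent points with $s\in[t,(1+\eta)t]$, and measure lengths in units of $2u(1+\eta)t$. We obtain a uniform model with
$$
p=(1+\eta)^{2d+1}(1-\delta)^{d+1}(\lambda_d/\log\ell)^{d-1}.
$$
The box $[-C_0t,C_0t]^d$ now has radius $O(\ell)$, which is less than $e^{(\lambda_d-\eta)/q}$ for small $\eta$. Corollary~\ref{cor-cubes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-large}]
The lower bound is Lemma~\ref{lemma-large-low}. By Lemma~\ref{lemma-fertile}, we may use $t_1=\delta t_*$ and $\varrho=1-\delta$ in Lemma~\ref{lemma-large-up}. For $d\ge3$, we have $\ell^3\ll t_*$ and $n^c\le t_*\le\sqrt n$, which imply both the conditions on $t'$ and $t_2=o(t_*)$. For $d=2$, we have $\ell w_1\le\ell^2\log\ell\ll t_*$, and $w_1^2t_*/n\le(n^2/k^4)^{1/3}\log^2n\to0$. Let $\delta\to0$.
\end{proof}

\section{Intermediate $k$}\label{sec-mid}

We now work under the assumptions of Theorem~\ref{thm-mid}, and fix $\delta\in(0,1)$. Then $N\to\infty$, $\log N\le C\log n$, and $\ell\ge n^c$. Let $t_b=\kappa_d/(\e(\log N)^{d-2})$, so that $L(\e t_b)=\log N$.

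\subsection{Upper bound}

\begin{lemma}\label{lemma-mid-up}
With high probability, $T\le(1+3\delta)t_b$.
\end{lemma}

\begin{proof}
Let $t_1=(1+\delta)t_b$. By Lemma~\ref{lemma-fertile}, $\varrho(t_1)\ge\varrho:=N^{-1+\eta}$ for all small enough $\eta>0$. Note also that $\tau(m)=o(t_b)$ whenever $m\le\ell\log^Cn$.

Assume first that $v=\e^{1/d}$ in (\ref{eq-N}). Then $k\ge n^{2/5}$ and $t_*\asymp\e^{-1}N^{-1/(d+1)}$. In Lemma~\ref{lemma-large-up} we thus have $t'\asymp\e^{-1}N^{-\eta/(d+1)}=o(t_b)$. For small $\eta$, $\ell^{5/2}\le t'\le n^{3/5}$. So the lemma applies and gives $T\le t_1+o(t_b)$.

Now assume that $v=k^{-1/(d-1)}$, so that $k\le\sqrt n$ and $N\ge\sqrt n$. Put
$$
p=\delta t_b/n,\qquad m=(p^{-1}\log^2n)^{1/(d-1)},\qquad D=t_b/(m\log^3n).
$$
Then $m\le v^{-1}\log^Cn\le\ell\log^Cn$. The expected number of $t_1$-fertile tiles within distance $D$ of the origin that have a nucleus by time $\delta t_b$ is at least
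$$
c\,\varrho\, p\,(D/w_1)^d\ge\varrho N/\log^Cn\to\infty.
$$
By independence and Lemma~\ref{lemma-grow}, with high probability a cube of side $m$ within distance $2D$ is occupied at time $(1+2\delta+o(1))t_b$. With overwhelming probability, every $(d-1)$-dimensional cube of side $m$ contains a nucleus by then. Part 2 of Lemma~\ref{lemma-fill} moves the occupied cube to the origin in time $O(Dm\log^2n)=o(t_b)$.
\end{proof}

\subsection{Lower bound}

Let $t=(1-\delta)t_b$. Then $t/n\le1/k$ and $L(\e t)^{d-1}t/n\le C(\log n)/k\to0$. By Lemma~\ref{lemma-explosive}, there are $\eta>0$ and $r\asymp\log N$ such that
\begin{equation}\label{eq-expl}
\prob{z\text{ is explosive}}\le k^{-1}N^{-1-2\eta}.
\end{equation}
Call a site {\it active\/} if it belongs to a large component at the moment it is occupied. Call it a {\it source\/} if, in addition, no adjacent component was large just before. Sources up to time $t$ are explosive, and a component is large exactly when it contains a source.

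A large component may absorb many small ones. The next lemma controls this effect by allowing transmissive paths to jump near nuclei. Let $h=\lceil r^{d+3}vt\rceil$ and $H=10rh$. Note that $h\ge n^c$.

\begin{lemma}\label{lemma-jumps}
With high probability, the following holds up to time $t$. For every site $y$ of a large component and every $e$, the component has a source $z$ with $(y-z)\cdot e\le H+r$.
\end{lemma}

\begin{proof}
A site $x$ of a large component that is not active was first in a small component, and so is within distance $r-1$ of a nucleus. It joined a large component upon the occupation of an active site $x'$, within distance $r$ of $x$. For active $x$, put $x'=x$.

Go backward from $y'$ through active sites until a source is reached, as follows. Let $z$ be the current site, and suppose it is not a source.
\begin{itemize}
\item If a nucleus appears within distance $r$ of $z$ by time $t$, choose a neighbor $x$ of $z$ that was in a large component before $z$ was occupied, and move to $x'$.
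\item Otherwise, all previously occupied neighbors of $z$ are active. Move to one of them as in Lemma~\ref{lemma-path}.
\end{itemize}
Read forward, this is a sequence of rings with increasing times and with steps of length at most $r+1$. Each step with positive gain ends either at a strong ring or within distance $r$ of a nucleus. As in (\ref{eq-light}), with overwhelming probability every such sequence has at most $Cr^dt$ steps.

Suppose its gain exceeds $H$. Then it crosses $2h$ consecutive slabs of $5r$ layers. In each, consider the first step beyond the middle of the slab. This yields, inside the slab, either a strong ring of the sequence or a nucleus within distance $r$ of it. One of the two types occurs $h$ times, and there are at most $4^h$ choices for the corresponding slabs.

Apply Lemma~\ref{lemma-count} with $\Lambda=Cr^{d+1}t$. (If $\Lambda<h$, such a gain is impossible.) We have
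$$
r(\Lambda/h)^{d-1}\le Cr^{-1}v^{1-d},\qquad \e t/h\le\e/v\le v^{d-1},\qquad t/n\le1/k\le v^{d-1}.
$$
So, for a given starting site, the probability is at most $2(C/r)^h$. A union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lemma-mid-low}
With high probability, $T>t$.
\end{lemma}

\begin{proof}
As $\e t=O(1/r)$, Lemma~\ref{lemma-origin} excludes small components. Center a cube of side $4H$ at each explosive site. By Lemmas~\ref{lemma-jumps} and~\ref{lemma-cluster}, with high probability each large component lies in the hull of a cluster of these cubes. By (\ref{eq-expl}) and (\ref{eq-N}), a given cube of side $H$ contains an explosive site with probability at most
$$
r^C(v/\e)^dk^{-1}N^{-1-2\eta}\le\rho:=N^{-\eta}(\log n)^{1-d}.
$$

Every slab of thickness $5H$ across the hull of a cluster contains an explosive site. As $H\gg r$, these events are independent for slabs at distance $H$ from each other. Hence, for an integer $m\ge1$, the probability that a given cube of side $H$ meets a hull of diameter in $[mH,2mH]$ is at most
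$$
Cm\,(Cm^{d-1}\rho)^{\lceil m/20\rceil}.
$$
For $m\le\lceil\log n\rceil$, the base is $O(N^{-\eta})=o(1)$. The case $m=\lceil\log n\rceil$ and the union bound show that, with high probability, no cluster with centers in $[-C_0t,C_0t]^d$ has diameter $mH$ or more. Summing over the smaller $m$ shows that, with high probability, no hull contains the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mid}]
Combine Lemmas~\ref{lemma-mid-up} and~\ref{lemma-mid-low}.
\end{proof}

\section{Open Problems}\label{sec-open}

\begin{enumerate}
\item What are the sharp constants in the two windows of Corollary~\ref{cor-windows}? In the second, the droplets should be cubes whose growth starts after a random delay, and it is unclear whether the analogue of Lemma~\ref{lemma-convex} holds.
\item What are the sharp asymptotics in the models of \cite{CM}, in which a site with two occupied neighbors may also be occupied at a small rate?
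\item Does $\lambda_2$ have a closed form?
\item What is the order of the fluctuations of $T$ in each of the three regimes?
\end{enumerate}

\begin{thebibliography}{BGMRS}

\bibitem[AL]{AL} M. Aizenman, J. L. Lebowitz, {\it Metastability effects in bootstrap percolation\/}, J. Phys. A 21 (1988), 3801--3813.

\bibitem[AD]{AD} D. Aldous, P. Diaconis, {\it Hammersley's interacting particle process and longest increasing subsequences\/}, Probab. Theory Related Fields 103 (1995), 199--213.

\bibitem[BBDM]{BBDM} J. Balogh, B. Bollob\'as, H. Duminil-Copin, R. Morris, {\it The sharp threshold for bootstrap percolation in all dimensions\/}, Trans. Amer. Math. Soc. 364 (2012), 2667--2701.

\bibitem[BBM]{BBM} J. Balogh, B. Bollob\'as, R. Morris, {\it Bootstrap percolation in three dimensions\/}, Ann. Probab. 37 (2009), 1329--1380.

\bibitem[vdB]{vdB} J. van den Berg, {\it A note on disjoint-occurrence inequalities for marked Poisson point processes\/}, J. Appl. Probab. 33 (1996), 420--426.

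\bibitem[BGT]{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, {\it Regular Variation\/}, Cambridge University Press, 1987.

\bibitem[BGSW]{BGSW} D. Blanquicett, J. Gravner, D. Sivakoff, L. Wilson, {\it Two-dimensional supercritical growth dynamics with one-dimensional nucleation\/}, arXiv:2305.04378.

\bibitem[BGMRS]{BGMRS} B. Bollob\'as, S. Griffiths, R. Morris, L. T. Rolla, P. Smith, {\it Nucleation and growth in two dimensions\/}, Random Structures Algorithms 56 (2020), 63--96.

\bibitem[CM]{CM} R. Cerf, F. Manzo, {\it A $d$-dimensional nucleation and growth model\/}, Probab. Theory Related Fields 155 (2013), 427--449.

\bibitem[DS1]{DS1} P. Dehghanpour, R. H. Schonmann, {\it A nucleation-and-growth model\/}, Probab. Theory Related Fields 107 (1997), 123--135.

\bibitem[DS2]{DS2} P. Dehghanpour, R. H. Schonmann, {\it Metropolis dynamics relaxation via nucleation and growth\/}, Comm. Math. Phys. 188 (1997), 89--119.

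\bibitem[Hol]{Hol} A. E. Holroyd, {\it Sharp metastability threshold for two-dimensional bootstrap percolation\/}, Probab. Theory Related Fields 125 (2003), 195--224.

\bibitem[KS]{KS} H. Kesten, R. H. Schonmann, {\it On some growth models with a small parameter\/}, Probab. Theory Related Fields 101 (1995), 435--468.

\bibitem[PS]{PS} M. Pr\"ahofer, H. Spohn, {\it Universal distributions for growth processes in $1+1$ dimensions and random matrices\/}, Phys. Rev. Lett. 84 (2000), 4882--4885.

\bibitem[Ric]{Ric} D. Richardson, {\it Random growth in a tessellation\/}, Proc. Cambridge Philos. Soc. 74 (1973), 515--528.

\end{thebibliography}

\end{document}
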